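\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\LL{\mathcal{L}}
\def\CC{\mathcal{C}}
\def\htop{h_{\mathrm{top}}}
\def\va{\vec{\alpha}}

\begin{document}

\title[Entropy spectrum of Lyapunov exponents: an elementary proof]
{An elementary proof of the entropy spectrum formula for typical cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A80, 28D20, 37D35, 37H15}
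\keywords{Lyapunov exponents, multifractal formalism, topological entropy,
typical cocycles}

\begin{abstract}
Mohammadpour proved that, for a typical one-step cocycle, the entropy spectrum
of the vector of Lyapunov exponents is the Legendre transform of the pressure
of the generalized singular value function. We give a short, self-contained
proof that needs neither dominated subsystems nor equilibrium states. It also
covers the boundary of the Lyapunov spectrum.
\end{abstract}

\maketitle

\section{Introduction}

Let $T:\Sigma\to\Sigma$ be the full shift on $\{1,\dots,k\}^{\Z}$ or, more
generally, a topologically mixing subshift of finite type. Multifractal
analysis sorts the points of $\Sigma$ by the limit of an average along their
orbits, and asks how large each class is. For Birkhoff averages of a continuous
function, the size of a class, measured by Bowen's topological entropy
\cite{Bowen}, is given by the Legendre transform of a pressure. We are
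concerned with the corresponding statement for products of matrices.

Matrices $A_1,\dots,A_k\in GL(d,\R)$ generate the \textit{one-step cocycle}
$\A(x)=A_{x_0}$, whose iterates are $\A^n(x)=A_{x_{n-1}}\cdots A_{x_0}$. For a
word $I=i_0\dots i_{n-1}$ we put $\A_I=A_{i_{n-1}}\cdots A_{i_0}$. Write
$\sigma_1(g)\ge\dots\ge\sigma_d(g)$ for the singular values of a matrix $g$.
The \textit{level set} of $\va\in\R^d$ is
\[
E(\va)=\Big\{x\in\Sigma:\ \lim_{n\to\infty}\frac1n\log\sigma_i(\A^n(x))
=\alpha_i\ \text{ for }1\le i\le d\Big\},
\]
and the \textit{Lyapunov spectrum} is
$\vec L=\{\va\in\R^d:E(\va)\neq\emptyset\}$. For $q\in\R^d$, the
\textit{generalized singular value function} and its \textit{pressure} are
\[
\psi^q(g)=\sigma_1(g)^{q_1}\cdots\sigma_d(g)^{q_d},\qquad
P(\log\psi^q(\A))=\lim_{n\to\infty}\frac1n\log\sum_{I\in\LL_n}\psi^q(\A_I),
\]
where $\LL_n$ is the set of admissible words of length $n$.

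Feng \cite{Feng} found the spectrum of the top exponent for irreducible
matrices. Several exponents at once were treated by Barreira and Gelfert
\cite{BG} and by Feng and Huang \cite{FH} under almost additivity assumptions,
and by B\'ar\'any, Jordan, K\"aenm\"aki and Rams \cite{BJKR} in the plane. Sert
\cite{Sert} proved a related large deviation principle. For the typical
cocycles of Bonatti and Viana \cite{BV}, in any dimension, Mohammadpour
\cite[Theorem A]{Moh} obtained the formula below for $\va$ in the interior of
$\vec L$.

The proof in \cite{Moh} imports quasi-multiplicativity \cite{Park20} and a
construction of proximal elements \cite{Park22}. It then builds dominated
subsystems, shows that their pressures converge, and applies the almost additive
thermodynamic formalism to each of them. The later variational principles
\cite{Moh23}, the extension to fiber-bunched cocycles \cite{MV} and the
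dimension formulas \cite{BM} also go through dominated subsystems. We give a
direct proof.

\begin{thmA}
Let $\A:\Sigma\to GL(d,\R)$ be a one-step cocycle that is typical, or only
$1$-typical (Definition \ref{def:typical}). Then the limit defining
$P(\log\psi^q(\A))$ exists for every $q\in\R^d$, and
\[
\htop(E(\va))=\inf_{q\in\R^d}\big\{P(\log\psi^q(\A))-\langle q,\va\rangle\big\}
\qquad\text{for all }\va\in\vec L .
\]
For $\va\notin\vec L$ the infimum is $-\infty$.
\end{thmA}

The key idea concerns the lower bound. Let $s$ be smaller than the infimum, and
let $\xi(I)$ be the difference between the vector $(\log\sigma_i(\A_I))_i$ and
its target $|I|\va$. We give $I$ the Gaussian weight
\[
w(I)=\exp\big(-s|I|-\eta|\xi(I)|^2\big),
\]
where $\eta$ is slightly larger in order than $1/|I|$. Expanding the square
turns the total weight of the extensions of $I$ into a partition function at
$q=-2\eta\,\xi(I)$. The choice of $s$ then makes this total at least $w(I)$, so
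there is a measure $\mu$ with $\mu[I]\le w(I)$. The quadratic term forces $\mu$
to live on $E(\va)$, and the linear term gives $\htop(E(\va))\ge s$.

Several ingredients have precedents. Building points of a level set by
inserting connecting words follows Feng \cite{Feng}. Steering a vector average
by means of its squared distance to the target is the idea of Blackwell's
approachability theorem \cite{Bl}. The upper bound and the existence of the
pressure are standard arguments, also used in \cite{Moh}. Proposition
\ref{prop:qm} is, for typical cocycles, Park's simultaneous
quasi-multiplicativity \cite[Theorem 4.1]{Park20} in the fixed-length form
noted in \cite[Section 3]{Moh}; see \cite{AMS,Quint,MP} for related statements.
We prove it here by Gaussian elimination and compactness. No result of these
papers is used in our proofs.

Section \ref{sec:prel} fixes the notation. Section \ref{sec:qm} proves
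quasi-multiplicativity and the existence of the pressure. The upper and lower
bounds occupy Sections \ref{sec:upper} and \ref{sec:lower}, and Section
\ref{sec:proof} combines them.

\section{Preliminaries}\label{sec:prel}

\subsection{Subshifts of finite type and standing notation}
Let $\LL=\bigcup_{n\ge1}\LL_n$. We write $|I|$ for the length of a word,
$x|_n=x_0\dots x_{n-1}$, and $[I]=\{x\in\Sigma:x|_{|I|}=I\}$. Since $\Sigma$ is
mixing, there is $r\ge0$ such that any two symbols $i,j$ can be joined by a word
$X$ of length $r$ with $iXj\in\LL$. For the full shift, $r=0$. Vectors carry the
Euclidean norm $|\cdot|$ and matrices the operator norm $\|\cdot\|$.

\subsection{Multilinear algebra}
For $g\in GL(d,\R)$ and $I\in\LL$, put
\[
\Phi(g)=(\log\sigma_1(g),\dots,\log\sigma_d(g)),\qquad \Phi(I)=\Phi(\A_I),
\]
so that $\psi^q(\A_I)=e^{\langle q,\Phi(I)\rangle}$. Both $\sigma_i(gh)$ and
$\sigma_i(hg)$ lie between $\sigma_i(g)\sigma_d(h)$ and $\sigma_i(g)\sigma_1(h)$.
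Hence
\begin{equation}\label{eq:lip0}
|\Phi(gh)-\Phi(g)|\le\sqrt d\,|\Phi(h)|,\qquad
|\Phi(hg)-\Phi(g)|\le\sqrt d\,|\Phi(h)|.
\end{equation}
With $M_0=\sqrt d\,\max_i|\Phi(A_i)|$, this gives
\begin{equation}\label{eq:lip}
|\Phi(I)|\le M_0|I|,\qquad |\Phi(IJ)-\Phi(I)|\le M_0|J|.
\end{equation}

Let $\Delta_t(g)$ be the determinant of the upper left $t\times t$ block of $g$.
It is an entry of the exterior power $g^{\wedge t}$, so
\begin{equation}\label{eq:minor}
|\Delta_t(g)|\le\|g^{\wedge t}\|=\sigma_1(g)\cdots\sigma_t(g).
\end{equation}

\subsection{Typical cocycles}
Let $p\in\Sigma$ have period $\ell$, and put $B=\A^\ell(p)$. Let $z\ne p$ be
homoclinic to $p$, and fix $a\in\N$ such that $z_i=p_i$ whenever
$|i|\ge a\ell-1$. The canonical holonomies are
\[
H^s_{p\leftarrow z}=\lim_{b\to\infty}B^{-b}\A^{b\ell}(z),\qquad
H^u_{z\leftarrow p}=\lim_{b\to\infty}\A^{b\ell}(T^{-b\ell}z)B^{-b}.
\]
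For a one-step cocycle both sequences are constant from $b=a$ on. So the
\textit{holonomy loop} $W=H^s_{p\leftarrow z}H^u_{z\leftarrow p}$ satisfies
\begin{equation}\label{eq:loop}
\A_{z_{-b'\ell}\dots z_{b\ell-1}}=B^{b}\,W B^{b'}\qquad\text{for all }b,b'\ge a.
\end{equation}

\begin{defn}\label{def:typical}
The cocycle $\A$ is \textit{$1$-typical} if $p$ and $z$ can be chosen so that:
\begin{itemize}
\item[(i)] the eigenvalues of $B$ satisfy $|\lambda_1|>\dots>|\lambda_d|$ (in
particular they are real);
\item[(ii)] if $v_1,\dots,v_d$ are corresponding eigenvectors and
$S,S'\subset\{1,\dots,d\}$ satisfy $\#S+\#S'\le d$, then the vectors $Wv_i$
($i\in S$) and $v_j$ ($j\in S'$) are linearly independent.
\end{itemize}
It is \textit{typical} if $\A,\A^{\wedge2},\dots,\A^{\wedge(d-1)}$ are
$1$-typical for a common pair $(p,z)$.
\end{defn}

Taking $\#S+\#S'=d$ in (ii) shows that \emph{every minor of $W$ in the basis
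$v_1,\dots,v_d$ is nonzero}. From now on $\A$ is $1$-typical.

\subsection{Topological entropy}
For a nonempty set $Y\subset\Sigma$ and $s\in\R$, let
\[
m_s(Y)=\lim_{N\to\infty}\inf\Big\{\sum_j e^{-s|I_j|}:\
Y\subset\bigcup_j[I_j],\ |I_j|\ge N\Big\}.
\]
Then $\htop(Y)=\inf\{s:m_s(Y)=0\}$, which is nonnegative. This agrees with the
definition by Bowen balls. Indeed, a Bowen ball of order $n$ and radius $2^{-j}$
prescribes the coordinates $-j,\dots,n-1+j$. So it lies in one cylinder $[I]$
with $|I|=n$, and each such cylinder is a union of at most $k^{2j}$ of these
balls.

\section{Quasi-multiplicativity and topological pressure}\label{sec:qm}

For $m\ge0$, put $W_m=B^mWB^{-m}$.

\begin{lem}\label{lem:minors}
Let $U,V\in GL(d,\R)$. For all large $m$, we have $\Delta_t(VW_mU)\neq0$ for
every $1\le t\le d$.
\end{lem}

\begin{proof}
Absorbing a change of basis into $U$ and $V$, we may assume that
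$B=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$ and that all minors of $W$
are nonzero. The conclusion is unaffected if we multiply $V$ on the left by an
invertible lower triangular matrix, or $U$ on the right by an invertible upper
triangular one. By Gaussian elimination, we may therefore assume that there are
permutations $\pi,\pi'$ such that:
\begin{itemize}
\item the first nonzero entry of the $i$-th row $V_i$ of $V$ is a $1$ in
position $\pi(i)$;
\item the last nonzero entry of the $j$-th column $U_j$ of $U$ is a $1$ in
position $\pi'(j)$.
\end{itemize}
By (i), the vectors $\lambda_{\pi(i)}^{-m}V_iB^m$ and
$\lambda_{\pi'(j)}^{m}B^{-m}U_j$ converge to the coordinate vectors of indices
$\pi(i)$ and $\pi'(j)$. So, after its rows and columns are rescaled, $VW_mU$
converges to the matrix $(W_{\pi(i),\pi'(j)})_{i,j}$, all of whose minors are
nonzero.
\end{proof}

\begin{lem}\label{lem:matrices}
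There are $m_0\in\N$ and $C_0>0$ such that, for all $g,h\in GL(d,\R)$, some
$m\in\{0,\dots,m_0\}$ satisfies $|\Phi(gW_mh)-\Phi(g)-\Phi(h)|\le C_0$.
\end{lem}

\begin{proof}
The functions $f_m(V,U)=\min_t|\Delta_t(VW_mU)|$ are continuous on the compact
set $O(d)\times O(d)$. By Lemma \ref{lem:minors}, the open sets $\{f_m>0\}$
cover it. Hence there are $m_0$ and $c>0$ with $\max_{m\le m_0}f_m\ge c$
everywhere.

Take singular value decompositions $g=V'D_gV$ and $h=UD_hU'$, with decreasing
diagonals, and choose $m\le m_0$ with $f_m(V,U)\ge c$. By \eqref{eq:minor} and
submultiplicativity, for every $t$,
\[
c\,\|g^{\wedge t}\|\|h^{\wedge t}\|
\le|\Delta_t(D_gVW_mUD_h)|
\le\|(gW_mh)^{\wedge t}\|
\le\|W_m\|^t\,\|g^{\wedge t}\|\|h^{\wedge t}\|.
\]
Now take logarithms, and subtract the estimates for consecutive values of $t$.
\end{proof}

\begin{prop}\label{prop:qm}
There are $\kappa\in\N$ and $C>0$ such that, for all $I,J\in\LL$, some
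$K\in\LL_\kappa$ satisfies $IKJ\in\LL$ and
\[
|\Phi(IKJ)-\Phi(I)-\Phi(J)|\le C.
\]
\end{prop}

\begin{proof}
We slide a window of fixed length along $z$. For $0\le m\le m_0$, let
\[
G_m=z_{-(a+m_0-m)\ell}\dots z_{(a+m)\ell-1}.
\]
Each $G_m$ has length $(2a+m_0)\ell$, begins with $p_0$ and ends with $p_{-1}$.
By \eqref{eq:loop}, $\A_{G_m}=B^aW_mB^{a+m_0}$. Choose words $X,Y$ of length $r$
such that $IXp_0$ and $p_{-1}YJ$ are admissible. Then $IXG_mYJ\in\LL$ for every
$m$, and
\[
\A_{IXG_mYJ}=gW_mh,\qquad g=\A_J\A_YB^a,\quad h=B^{a+m_0}\A_X\A_I .
\]
The matrices $g$ and $h$ do not depend on $m$. By \eqref{eq:lip0}, the
differences $\Phi(g)-\Phi(J)$ and $\Phi(h)-\Phi(I)$ are bounded independently of
$I$ and $J$. So $K=XG_mY$ works, with $m$ given by Lemma \ref{lem:matrices}.
\end{proof}

Put $Z_n(q)=\sum_{I\in\LL_n}e^{\langle q,\Phi(I)\rangle}$. Fix $I\in\LL$. For
distinct $J\in\LL_n$, the words $KJ$ given by Proposition \ref{prop:qm} are
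distinct. Therefore
\begin{equation}\label{eq:ext}
\sum_{J'\in\LL_{\kappa+n}:\ IJ'\in\LL}e^{\langle q,\Phi(IJ')-\Phi(I)\rangle}
\ \ge\ e^{-C|q|}Z_n(q).
\end{equation}
This is the only consequence of typicality that we use below.

\begin{lem}\label{lem:pressure}
The functions $\frac1n\log Z_n(q)$ converge, uniformly on bounded subsets of
$\R^d$, to a finite limit $P(q)=P(\log\psi^q(\A))$.
\end{lem}

\begin{proof}
Multiplying \eqref{eq:ext} by $e^{\langle q,\Phi(I)\rangle}$ and summing over
$I\in\LL_m$ gives $Z_{m+\kappa+n}(q)\ge e^{-C|q|}Z_m(q)Z_n(q)$. Thus
$\log Z_{n-\kappa}(q)-C|q|$ is superadditive for $n>\kappa$, and Fekete's lemma
gives pointwise convergence. By \eqref{eq:lip}, the functions $\frac1n\log Z_n$
are $M_0$-Lipschitz, and their values at $0$ lie in $[0,\log k]$. So the limit
is finite and the convergence is uniform on bounded sets.
\end{proof}

\section{Upper bound}\label{sec:upper}

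In this section and the next we fix $\va\in\R^d$ and write
\[
F(\va)=\inf_{q\in\R^d}\{P(q)-\langle q,\va\rangle\},\qquad
\xi(I)=\Phi(I)-|I|\va .
\]
Thus $x\in E(\va)$ if and only if $\xi(x|_n)/n\to0$.

\begin{thm}\label{thm:upper}
If $E(\va)\ne\emptyset$, then $\htop(E(\va))\le F(\va)$.
\end{thm}

\begin{proof}
Let $q\in\R^d$ and $\varepsilon>0$, and put
$s=P(q)-\langle q,\va\rangle+2\varepsilon$. For each $N$, the cylinders $[I]$
with $|I|\ge N$ and $\langle q,\xi(I)\rangle\ge-\varepsilon|I|$ cover $E(\va)$.
The sum of $e^{-s|I|}$ over them is at most
\[
\sum_{n\ge N}e^{(\varepsilon-s)n}\sum_{I\in\LL_n}e^{\langle q,\xi(I)\rangle}
=\sum_{n\ge N}e^{-(P(q)+\varepsilon)n}Z_n(q),
\]
which tends to $0$ as $N\to\infty$. Hence $\htop(E(\va))\le s$.
\end{proof}

\section{Lower bound}\label{sec:lower}

We work with words whose lengths are squares. For $I\in\LL_{n^2}$, let $\CC(I)$
be the set of words in $\LL_{(n+1)^2}$ that begin with $I$. With
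$M=M_0+|\va|+1$, \eqref{eq:lip} gives
\begin{equation}\label{eq:xi}
|\xi(I)|\le M|I|,\qquad |\xi(IJ)-\xi(I)|\le M|J|.
\end{equation}

\begin{lem}\label{lem:weights}
Let $s$ be a real number with $s<F(\va)$. There are $n_0\in\N$ and positive
numbers $(\eta_n)_{n\ge n_0}$ with $n^2\eta_n\to\infty$ such that the weights
\[
w(I)=\exp\big(-sn^2-\eta_n|\xi(I)|^2\big)\qquad(I\in\LL_{n^2},\ n\ge n_0)
\]
satisfy $\sum_{I'\in\CC(I)}w(I')\ge w(I)$.
\end{lem}

\begin{proof}
Choose $\varepsilon>0$ with $s+\varepsilon<F(\va)$. For each fixed $R$ and all
large $n$,
\begin{equation}\label{eq:R}
\sum_{I'\in\CC(I)}e^{\langle q,\xi(I')-\xi(I)\rangle}\ge
e^{(s+\varepsilon)(2n+1)}
\qquad\text{for all }I\in\LL_{n^2}\text{ and }|q|\le R.
\end{equation}
Indeed, by \eqref{eq:ext} the sum is at least
$e^{-C|q|-(2n+1)\langle q,\va\rangle}Z_{2n+1-\kappa}(q)$. By Lemma
\ref{lem:pressure}, this equals
$\exp\big((2n+1)(P(q)-\langle q,\va\rangle+o(1))\big)$, uniformly for $|q|\le R$.

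Take $n_0\ge(2M/\varepsilon)^2$ so large that \eqref{eq:R} holds with $R=1$ for
all $n\ge n_0$. For such $n$, let $R_n$ be the largest integer $R\le\sqrt n$ for
which \eqref{eq:R} holds. Then $R_n\ge1$ and $R_n\to\infty$. Put
\[
\eta_n=\min_{n_0\le j\le n}\frac{R_j}{2Mj^2}.
\]
This sequence is nonincreasing, and $2Mn^2\eta_n\le R_n\le\sqrt n$. Moreover
$n^2\eta_n\to\infty$, because $R_j(n/j)^2$ is at least $n$ for $j\le\sqrt n$,
and at least $R_j$ for $\sqrt n<j\le n$.

Now fix $I\in\LL_{n^2}$ and put $q=-2\eta_n\xi(I)$. By \eqref{eq:xi},
$|q|\le R_n$. For $I'\in\CC(I)$, write $\delta=\xi(I')-\xi(I)$. By
\eqref{eq:xi} and the choice of $n_0$,
\[
\eta_n|\delta|^2\le\frac{M(2n+1)^2}{2n^{3/2}}\le\varepsilon(2n+1).
\]
Consequently
\[
\eta_{n+1}|\xi(I')|^2\le\eta_n|\xi(I)+\delta|^2
\le\eta_n|\xi(I)|^2-\langle q,\delta\rangle+\varepsilon(2n+1),
\]
that is,
\[
w(I')\ge w(I)\,e^{-(s+\varepsilon)(2n+1)}\,e^{\langle q,\xi(I')-\xi(I)\rangle}.
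\]
Sum over $I'\in\CC(I)$ and apply \eqref{eq:R}.
\end{proof}

\begin{thm}\label{thm:lower}
If $F(\va)>-\infty$, then $E(\va)\ne\emptyset$ and $\htop(E(\va))\ge F(\va)$.
\end{thm}

\begin{proof}
The cylinders and the set $E(\va)$ depend only on the coordinates $x_i$ with
$i\ge0$, so we may work in the one-sided shift. Fix $s<F(\va)$ and take $w$ from
Lemma \ref{lem:weights}. Define a finite nonzero Borel measure $\mu$ by
$\mu[I]=w(I)$ for $I\in\LL_{n_0^2}$ and, inductively,
\[
\mu[I']=\mu[I]\,\frac{w(I')}{\sum_{I''\in\CC(I)}w(I'')}\qquad(I'\in\CC(I)).
\]
By Lemma \ref{lem:weights} and induction,
\begin{equation}\label{eq:mu}
\mu[I]\le\exp\big(-sn^2-\eta_n|\xi(I)|^2\big)
\qquad(I\in\LL_{n^2},\ n\ge n_0).
\end{equation}

First, $\mu$ is carried by $E(\va)$. There are at most $k^{n^2}$ words of length
$n^2$, so for every $\gamma>0$, \eqref{eq:mu} gives
\[
\mu\big\{x:|\xi(x|_{n^2})|\ge\gamma n^2\big\}
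\le\exp\big(n^2(\log k-s-\gamma^2n^2\eta_n)\big).
\]
This is summable in $n$, since $n^2\eta_n\to\infty$. By the Borel--Cantelli
lemma, $\xi(x|_{n^2})/n^2\to0$ for $\mu$-almost every $x$. For
$n^2\le N<(n+1)^2$, \eqref{eq:xi} gives $|\xi(x|_N)-\xi(x|_{n^2})|\le2Mn$. Hence
$\mu$-almost every $x$ lies in $E(\va)$. In particular $E(\va)\ne\emptyset$.

Second, let $s'<s$. If $n^2\le|I|<(n+1)^2$ and $n$ is large, then \eqref{eq:mu},
applied to the prefix of $I$ of length $n^2$, gives
\[
\mu[I]\le e^{-sn^2}\le e^{-s'|I|}.
\]
So every cover of $E(\va)$ by sufficiently long cylinders $[I_j]$ satisfies
\[
\sum_je^{-s'|I_j|}\ge\mu(E(\va))>0 .
\]
Thus $\htop(E(\va))\ge s'$. Let $s'$ and $s$ increase to $F(\va)$.
\end{proof}

\section{The proof of Theorem A}\label{sec:proof}

\begin{proof}[Proof of Theorem A]
The pressure exists by Lemma \ref{lem:pressure}. If $\va\in\vec L$, Theorem
\ref{thm:upper} gives $0\le\htop(E(\va))\le F(\va)$. So Theorem \ref{thm:lower}
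applies and gives equality. If $\va\notin\vec L$, Theorem \ref{thm:lower} forces
$F(\va)=-\infty$.
\end{proof}

\begin{rem}
The proof shows that $\vec L=\{F\ge0\}$. As $F$ is an infimum of affine
functions, $\vec L$ is closed and convex, which recovers the one-step case of
\cite[Theorem D]{Park20}. It also follows that the entropy spectrum is concave
and upper semicontinuous on all of $\vec L$.
\end{rem}

\end{document}
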